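\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\BSC}{\mathrm{BSC}}
\newcommand{\BEC}{\mathrm{BEC}}
\newcommand{\tmin}{\theta_{\min}}
\newcommand{\tmax}{\theta_{\max}}
\newcommand{\hs}{\widehat{\sigma}}
\newcommand{\eps}{\epsilon}
\newcommand{\Trees}{\mathbf{T}}

\begin{document}

\title{A sharp threshold in phylogeny}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a factor $1+o(1)$, the number of samples needed to reconstruct a phylogeny in the ordered phase of the Cavender--Farris--Neyman model.

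Consider all binary trees on $n$ leaves whose unknown edge correlations lie in a compact set $\Theta\subset(1/\sqrt2,1)$. We prove that recovering the topology with probability $1-\delta$ takes $(1+o(1))\log(n/\delta)/\Gamma$ samples, where $\Gamma>0$ is the infimum of the Chernoff information between two such phylogenies of different topologies. For this model, the result proves the sharp asymptotics conjectured by Mossel in 2003. Earlier work gave the order of magnitude.

When all edges have the same correlation $\theta$, and $\theta$ is close to either end of the ordered phase, we express $\Gamma$ through the belief propagation fixed point of the Ising model on the binary tree. In particular $1/\Gamma\sim(12+8\sqrt2)(2\theta^2-1)^{-2}$ at the phase transition.
\end{abstract}

\maketitle

\section{Introduction}

The evolutionary tree of a family of species has to be inferred from characters observed in the species that are alive today. The basic statistical question is how many characters this takes.

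Mossel \cite{M} discovered that the answer undergoes a phase transition. For balanced trees on $n$ leaves, order $\log n$ characters suffice when the Ising model on the tree is ordered, and a power of $n$ is necessary on the other side of the critical point. He conjectured that for general trees in the ordered phase, the minimal number of characters is asymptotic to a constant times $\log n$.

Later work established the order $\log n$ in increasing generality, with upper and lower bounds that differ by constant factors. Such bounds do not say whether the conjectured constant exists, or what determines it. We answer both questions for the Cavender--Farris--Neyman model on binary trees, in the whole ordered phase.

\subsection{Definitions}
A \emph{binary tree} is a finite tree with labeled leaves in which all internal degrees are $3$. Its \emph{topology} is its class under isomorphisms that preserve the labels. A \emph{phylogeny} is a binary tree $T$ with a weight $\theta(e)\in(0,1)$ on each edge.

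In the \emph{Cavender--Farris--Neyman (CFN) model} each vertex $v$ has a spin $\sigma_v=\pm1$. The spin of one vertex is uniform, and the variables $\xi_e=\sigma_u\sigma_v$, $e=uv$, are independent of it and of each other, with $\E\xi_e=\theta(e)$. So the mutation probability of $e$ is $(1-\theta(e))/2$. We write $P_T$ for the law of the spins at the leaves. A \emph{sample}, or character, is one draw from $P_T$.

Throughout, $\Theta$ is a nonempty compact subset of $(1/\sqrt2,1)$, with smallest element $\tmin$ and largest element $\tmax$. The main examples are an interval and a single point. The condition $2\tmin^2>1$ says that the Ising model on the binary tree is ordered, in the sense that the root spin can be estimated from arbitrarily distant levels \cite{BRZ,EKPS}.

\begin{Definition}
Let $\Trees(\Theta,n)$ be the set of phylogenies with leaves $1,\dots,n$ and all weights in $\Theta$. Let $k(\Theta,n,\delta)$ be the least $k$ for which some map, possibly randomized, takes $k$ independent samples from $P_T$ to the topology of $T$ with probability at least $1-\delta$, for every $T\in\Trees(\Theta,n)$.
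\end{Definition}

For probability measures $P,Q,R$ on a finite set, $D(R\|P)$ is the relative entropy, and
\[
A_s(P,Q)=\sum_\omega P(\omega)^sQ(\omega)^{1-s},\qquad
\Ch(P,Q)=-\log\min_{0\le s\le1}A_s(P,Q).
\]
For measures with densities the sum becomes an integral. The \emph{Chernoff information} $\Ch(P,Q)$ is the exponential rate at which the error of the best test between $P$ and $Q$ decays with the number of samples \cite[Chapter 11]{CT}. Logarithms are natural.

\subsection{The conjecture and earlier work}
For the CFN model on binary trees, the first part of \cite[Conjecture 1.2]{M} takes the following form.

\begin{Conjecture}[Mossel]\label{conj}
There is a constant $c=c(\Theta)$ such that $k(\Theta,n,\delta)=(c+o(1))\log n$ for fixed $0<\delta<1$.
\end{Conjecture}

The original statement also covers other mutation models and larger degrees, and it has a second part about the disordered phase. We do not treat these. It mentions only a lower bound on the weights. An upper bound $\tmax<1$ is needed too, as in the theorems of \cite{M}, because edges with weight arbitrarily close to $1$ cannot be detected.

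Counting trees shows that $k=\Omega(\log n)$, and Erd\H{o}s, Steel, Sz\'ekely and Warnow \cite{ESSW} proved a polynomial upper bound. Steel conjectured that $k=O(\log n)$ in the ordered phase. This was proved for balanced trees in \cite{M}, and for all binary trees with discretized branch lengths by Daskalakis, Mossel and Roch \cite{DMR}; see also \cite{MHR}. Roch \cite{R} obtained the same order for reversible models, and Roch and Sly \cite{RS} obtained it for maximum likelihood. Mossel, Roch and Sly \cite{MRS} showed that for large alphabets it can persist beyond the Kesten--Stigum bound. To our knowledge, Conjecture \ref{conj} was open for every $\Theta$.

\subsection{A sharp threshold for the CFN model}
Define
\begin{equation}\label{eq:Gamma}
\Gamma=\Gamma(\Theta)=\inf\Ch(P_T,P_{T'}),
\end{equation}
where the infimum is over all $m\ge4$ and all $T,T'\in\Trees(\Theta,m)$ with different topologies. Our main result is that Conjecture \ref{conj} holds with $c=1/\Gamma$.

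\begin{Theorem}\label{thm:main}
For every nonempty compact $\Theta\subset(1/\sqrt2,1)$ we have $0<\Gamma(\Theta)<\infty$. For every $\delta_0<1$,
\[
k(\Theta,n,\delta)=(1+o(1))\,\frac{\log n-\log\delta}{\Gamma(\Theta)}
\]
as $n\to\infty$, uniformly in $0<\delta\le\delta_0$.
\end{Theorem}

Suppose for instance that $a\log n$ samples are available. If $a<1/\Gamma$, the worst-case success probability of every method tends to $0$. If $a>1/\Gamma$, the smallest possible worst-case error probability is $n^{1-a\Gamma+o(1)}$. Thus finding the tree among $e^{(1+o(1))n\log n}$ topologies, with unknown weights, costs asymptotically the same as deciding between the two closest fully specified phylogenies with error $\delta/n$.

Exact recovery in the stochastic block model has a threshold of a similar form \cite{ABH,AS}. There one obtains an almost correct answer from a small part of the data and then repairs it locally. That route is closed here, since even matching most leaves with their siblings can require order $\log n$ samples. There is a second difficulty. A tree has order $n$ local modifications, but at least order $n^2$ modifications that move a subtree far away, so an error probability of $1/n$ for each alternative is too large. We show that long-range errors are costly enough to be irrelevant. This rests on a numerical inequality which holds throughout the ordered phase.

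Theorem \ref{thm:main}, like the conjecture, concerns the number of samples. Our estimator searches over all trees, and we do not know whether the threshold can be attained in polynomial time.

\subsection{The constant and the Ising model on the tree}
Let $O$ be a symmetric noisy observation of a uniform spin $\sigma$. All the information in $O$ is carried by $X=\E[\sigma\mid O]$. We call the law $\mu$ of $X$ a \emph{channel}. It is a symmetric probability measure on $[-1,1]$, and given $\sigma$ the law of $X$ is $(1+\sigma X)\,d\mu$.

Suppose that a vertex is joined to two children by edges of weight $\theta$, and that each child is observed through $\mu$. Let $\Phi_\theta(\mu)$ be the resulting channel of the parent. It is the law of
\begin{equation}\label{eq:BP}
\frac{Y_1+Y_2}{1+Y_1Y_2}\quad\text{under}\quad(1+Y_1Y_2)\,d\mu(X_1)\,d\mu(X_2),\qquad Y_i=\theta X_i .
\end{equation}
We use the following theorem of Yu and Polyanskiy, which settled a conjecture of Mossel, Neeman and Sly \cite{MNS}.

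\begin{Theorem}[\cite{YP}]\label{thm:YP}
If $2\theta^2>1$, then $\Phi_\theta$ has a fixed point $\mu_\theta$ that is not concentrated at $0$, and $\Phi_\theta^h(\mu)\to\mu_\theta$ weakly as $h\to\infty$, for every channel $\mu$ that is not concentrated at $0$.
\end{Theorem}

Put
\begin{gather*}
L_{ab|cd}=(1+\theta^2X_aX_b)(1+\theta^2X_cX_d)+\theta^3(X_a+X_b)(X_c+X_d),\\
B(\theta)=-\log\int\sqrt{L_{12|34}\,L_{13|24}}\;d\mu_\theta^{\otimes4}.
\end{gather*}
This is the Chernoff information between two ways of arranging four infinite complete binary trees around one edge.

\begin{Theorem}\label{thm:fixed}
Let $c(\theta)=1/\Gamma(\{\theta\})$. Then $c(\theta)\ge1/B(\theta)$ for all $\theta\in(1/\sqrt2,1)$. There is $\eps_0>0$ such that $c(\theta)=1/B(\theta)$ whenever $\theta<1/\sqrt2+\eps_0$ or $\theta>1-\eps_0$. Moreover,
\[
c(\theta)\sim\frac{12+8\sqrt2}{(2\theta^2-1)^2}\quad\text{as }\theta\downarrow\frac1{\sqrt2},
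\qquad\qquad
c(\theta)\sim\frac{2}{1-\theta}\quad\text{as }\theta\uparrow1 .
\]
\end{Theorem}

The second limit says that when mutations are rare, the tree can be recovered about as soon as every edge has mutated once. We expect that $c(\theta)=1/B(\theta)$ for all $\theta$, but we have not proved this.

\subsection{Paper outline}
Section \ref{sec:lower} proves the lower bound in Theorem \ref{thm:main}. Section \ref{sec:channels} collects facts about channels and about the recursive majority of \cite{M}. Section \ref{sec:long} compares local and long-range errors. In Section \ref{sec:skeleton} we find a convenient place at which to compare two different trees. Section \ref{sec:upper} defines the estimator and proves the upper bound by passing to a limit around that place. Theorem \ref{thm:fixed} is proved in Section \ref{sec:fixed}.

\section{The lower bound}\label{sec:lower}

We plant many independent copies of a hard testing problem in one tree.

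\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
All the laws $P_T$ have full support, so $\Gamma<\infty$. Fix $\eps>0$, and choose $T_0,T_1\in\Trees(\Theta,m)$ with different topologies and $\Ch(P_{T_0},P_{T_1})<\Gamma+\eps$. Let $e_k>0$ be the least error probability in deciding between them from $k$ samples, under the uniform prior. By Chernoff's theorem there is $a>0$ such that $e_k\ge ae^{-k(\Gamma+\eps)}$ for all $k$.

Let $N=\lfloor n/m\rfloor$, and take any phylogeny with weights in $\Theta$ and $n-N(m-2)\ge2N$ leaves. Call it the backbone. For each of $N$ of its leaves, delete the leaf, and identify its former neighbor with leaf $1$ of a copy of $T_0$ or $T_1$. Make these $N$ choices independently and uniformly, and label the leaves in a way that does not depend on the choices. This gives $2^N$ members of $\Trees(\Theta,n)$ with distinct topologies.

Reveal all the spins of the backbone, which can only help. The spins in a copy, multiplied by the spin at its point of attachment, are independent of everything outside the copy. We are left with $N$ independent tests of $T_0$ against $T_1$, so every method succeeds with average probability at most $(1-e_k)^N$. If this is at least $1-\delta$, then
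\[
Nae^{-k(\Gamma+\eps)}\le-\log(1-\delta)\le\frac{\delta}{1-\delta_0}.
\]
Hence $k(\Gamma+\eps)\ge\log(n/\delta)-O(1)$.
\end{proof}

\section{Channels and majority on trees}\label{sec:channels}

Applying the same randomized map to $P$ and $Q$ can only increase $A_s(P,Q)$. We use this freely, together with three elementary inequalities. By Jensen's inequality,
\begin{equation}\label{eq:var}
sD(R\|P)+(1-s)D(R\|Q)\ge-\log A_s(P,Q).
\end{equation}
If $E$ is an event and $H$ is the binary entropy function, then
\begin{equation}\label{eq:event}
D(R\|P)\ge R(E)\log\frac1{P(E)}-H(R(E)).
\end{equation}
If the means of a statistic under $P$ and $Q$ differ by $\Delta>0$, and both variances are at most $V$, then
\begin{equation}\label{eq:cheb}
A_{1/2}(P,Q)\le4\sqrt V/\Delta .
\end{equation}
For the last one, let $E$ be the event that the statistic is closer to its $P$-mean. Then $A_{1/2}\le\sqrt{Q(E)}+\sqrt{P(E^c)}$ by Cauchy--Schwarz, and Chebyshev's inequality applies.

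\subsection{Channels}
Write $\Phi=\Phi_{\tmin}$ and $\mu_*=\mu_{\tmin}$, and put
\[
\kappa=\int X^2\,d\mu_*>0,\qquad y=\tmin^2\kappa .
\]
Let $\BSC(\eta)$ be the channel with $X=\pm\eta$. Let $\BEC(x)$ be the channel with $|X|=1$ with probability $x$, and $X=0$ otherwise. We write $\mu\succeq\nu$ if an observation through $\nu$ can be simulated from an observation through $\mu$. In that case $\int X^2d\mu\ge\int X^2d\nu$.

Let $T$ be a phylogeny with $m$ leaves, and let $P_T^\mu$ be the law of $(X_1,\dots,X_m)$ when the leaves are observed through independent copies of $\mu$. Its density with respect to $\mu^{\otimes m}$ is the multilinear polynomial
\[
L_T(X)=\E\prod_{i=1}^m(1+\sigma_iX_i).
\]
This is positive on $[-1,1]^m$, because it is positive at the corners.

\begin{Lemma}\label{lem:channel}
Let $T,T'\in\Trees(\Theta,m)$.
\begin{enumerate}
\item[(a)] $A_s(P_T^\mu,P_{T'}^\mu)$ and $\Ch(P_T^\mu,P_{T'}^\mu)$ are weakly continuous in $\mu$.
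\item[(b)] If the topologies differ, then $\Ch(P_T^{\mu_*},P_{T'}^{\mu_*})\ge\Gamma$.
\item[(c)] Among channels with second moment $x$, the quantity $A_{1/2}(P_T^\mu,P_{T'}^\mu)$ is smallest for $\BEC(x)$ and largest for $\BSC(\sqrt x)$.
\end{enumerate}
\end{Lemma}

Part (c) is a form of the known extremality of these two channels; see \cite{RP}.

\begin{proof}
Part (a) holds because $L_T^sL_{T'}^{1-s}$ is jointly continuous in $(s,X)$ on a compact set.

For (b), attach to every leaf of $T$ and $T'$ a complete binary tree of depth $h$ with weights $\tmin$. The new pair is allowed in \eqref{eq:Gamma}. Its Chernoff information equals $\Ch(P_T^\mu,P_{T'}^\mu)$ for $\mu=\Phi^h(\BSC(1))$. Now let $h\to\infty$.

For (c), fix all coordinates but one. Up to positive factors the two densities are $1+aX$ and $1+bX$, with $|a|,|b|\le1$. The average of their geometric mean over the sign of $X$ is
\[
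\Big(\tfrac12\Big[1+abX^2+\sqrt{(1-a^2X^2)(1-b^2X^2)}\Big]\Big)^{1/2},
\]
which is a concave function of $X^2$. Replace the channels one leaf at a time.
\end{proof}

\begin{Lemma}\label{lem:y}
$2\tmin^2-1\le y\le2-\tmin^{-2}$.
\end{Lemma}

\begin{proof}
The fixed point equation and an average over signs in \eqref{eq:BP} give
\begin{equation}\label{eq:second}
1-\kappa=\int\frac{(1-Y_1^2)(1-Y_2^2)}{1-Y_1^2Y_2^2}\,d\mu_*^{\otimes2}.
\end{equation}
The right side is at least $(1-y)^2$. It is at most $(1-y)/(1+y)$, since the integrand is concave in each $Y_i^2$. Substitute $\kappa=y/\tmin^2$ and divide by $y$.
\end{proof}

\subsection{Recursive majority}
We need estimates of ancestral spins that depend on the topology alone. They come from the following result.

\begin{Theorem}[{\cite[Theorem 4.1]{M}}]\label{thm:maj}
If $2\tmin^2>1$, there are $\ell\ge2$ and $\beta>0$ with the following property. Take the CFN model on the complete rooted binary tree of depth $\ell$, with weights in $[\tmin,1]$. Multiply the leaf spins by independent signs with means at least $\beta$. Then their majority, with ties broken by a fair coin, has correlation at least $\beta$ with the root spin.
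\end{Theorem}

Deleting an edge $uv$ from a tree leaves two rooted trees, which we call \emph{branches}. We name a branch by its root when the direction is clear. If $v$ is a leaf, put $\hs_v=\sigma_v$. For any other branch put
\begin{equation}\label{eq:maj}
\hs_v=\sign\sum_w2^{-d(v,w)}\hs_w ,
\end{equation}
where $d$ is graph distance, and $w$ runs over the descendants of $v$ at distance $\ell$ and the leaves of the branch at smaller distance. To break ties we attach to each sample one fair coin for every set of leaves, and a branch uses the coin of its leaf set. So if two trees contain the same rooted labeled branch, they compute the same $\hs_v$ from the data.

Put $\tau_v=\hs_v\sigma_v$ and $\eta_v=\E\tau_v$. By spin-flip symmetry, the variables $\tau_v$ of disjoint branches are independent of each other and of the spins at the roots of these branches. We have $\eta_v=1$ at leaves, and $\eta_v\ge\beta$ always. The latter follows by induction from Theorem \ref{thm:maj}, after extending shallow leaves by edges of weight $1$ as in \cite{DMR}.

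If $v$ is not a leaf, then the mutations on the edges just above the vertices $w$ in \eqref{eq:maj} can force either outcome of the vote. Therefore
\begin{equation}\label{eq:either}
\mathbf P[\tau_v=\pm1\mid(\tau_w)_w]\ge c_1:=\big((1-\tmax)/2\big)^{2^\ell}.
\end{equation}

For a set $W$ of disjoint branches, let $P_W$ be the law of $(\hs_w)_{w\in W}$. Its odd moments vanish, and for $V\subset W$ of even size
\begin{equation}\label{eq:moment}
\E\prod_{w\in V}\hs_w=\prod_{w\in V}\eta_w\prod_e\theta(e).
\end{equation}
Here $e$ runs over the edges that split $V$ into two odd parts. These edges form edge-disjoint paths which pair the elements of $V$. We write $\rho_{uv}=\E\,\hs_u\hs_v$.

Majority loses information. The next lemma shows that the loss is harmless if majority is used only far from the vertex of interest, even when some directions are not observed at all.

\begin{Lemma}\label{lem:recover}
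Let $U$ be a rooted tree, finite or infinite, in which every vertex has $0$ or $2$ children and all weights lie in $\Theta$. Suppose that some vertices are declared observable, including all leaves and all descendants of observable vertices, and that only countably many infinite rays from the root avoid the observable vertices.

Let $W_h$ consist of the observable vertices at depth $h$ and the leaves at smaller depth. Let $\nu_h$ be the channel from the root to $(\sigma_w\tau_w)_{w\in W_h}$, where the $\tau_w$ are independent signs with means $\eta_w\ge\beta$, and $\eta_w=1$ at leaves.

There is $\beta'=\beta'(\Theta)>0$ such that for every $m$ we have $\nu_h\succeq\Phi^m(\BSC(\beta'))$ for all large $h$. In particular $\liminf_h\int X^2d\nu_h\ge\kappa$.
\end{Lemma}

\begin{proof}
For $m=0$ we use a linear estimator, as in \cite{EKPS}. Let $\sigma$ be the root spin and let $|w|$ denote depth. Put
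\[
Z=\sum_{w\in W_h}2^{-|w|}\frac{\sigma_w\tau_w}{\E[\sigma\sigma_w\tau_w]} .
\]
Then $\E[Z\sigma]$ is the probability that a uniformly random descent from the root meets an observable vertex by depth $h$. This tends to $1$, because each ray has probability $0$. Grouping pairs of vertices by their last common ancestor gives
\[
\E Z^2\le V:=\beta^{-2}\sum_{j\ge0}(2\tmin^2)^{-j}<\infty .
\]
So for large $h$ the posterior mean $X$ satisfies
\[
\E|X|\ge\E X^2\ge\frac{(\E[Z\sigma])^2}{\E Z^2}\ge\beta':=\frac1{4V}.
\]
Taking the sign of $X$ shows that $\nu_h\succeq\BSC(\beta')$.

For general $m$, apply this to the finitely many subtrees at depth $m$, and proceed upward by induction. A leaf dominates every channel. The weight of an edge can be lowered to $\tmin$ by randomly flipping everything observed below it. The last assertion follows from Theorem \ref{thm:YP}.
\end{proof}

\section{Local errors and long-range errors}\label{sec:long}

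The first lemma bounds from above the cost of rearranging four subtrees around an edge. The second bounds from below the cost of making two sibling subtrees look unrelated. The two constants will be compared through $\frac75\cdot0.08<0.114$.

\begin{Lemma}\label{lem:local}
$\Gamma\le B(\tmin)\le0.08\,y^2$.
\end{Lemma}

\begin{proof}
Write $\theta=\tmin$, and let $T,T'$ be the quartets $12|34$ and $13|24$ with all weights $\theta$. Their densities are $L_{12|34}$ and $L_{13|24}$. Exchanging two leaves shows that $A_s=A_{1-s}$, so by convexity the minimum is at $s=1/2$. Thus $\Gamma\le B(\theta)$ by Lemma \ref{lem:channel}(b).

By Lemma \ref{lem:channel}(c) we may bound $B(\theta)$ by revealing each leaf independently with probability $\kappa$. We compute $1-A_{1/2}=\frac12\sum(\sqrt P-\sqrt Q)^2$ for each revealed set, identifying a spin pattern with its negative.

If all four leaves are revealed, the two laws differ by exchanging two atoms, of masses $((1+\theta^2)^2-4\theta^3)/8$ and $(1-\theta^2)^2/8$. If three are revealed, they differ by exchanging atoms of masses $(1+\theta^2-2\theta^3)/4$ and $(1-\theta^2)/4$. Four of the six pairs have correlation $\theta^2$ in one tree and $\theta^3$ in the other. For the remaining sets the laws agree.

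Denote the values of $1-A_{1/2}$ in these three cases by $\theta^4h_4$, $\theta^4h_3/2$ and $\theta^4h_2/4$. Then
\begin{gather*}
h_4=\frac{2}{\big(\sqrt{(1+\theta)^2+4\theta^2/(1-\theta)}+1+\theta\big)^2},\qquad
h_3=\frac{2(1-\theta)}{\big(\sqrt{1+\theta+2\theta^2}+\sqrt{1+\theta}\big)^2},\\
h_2=\sum_\pm\frac{(1-\theta)^2}{\big(\sqrt{1\pm\theta^2}+\sqrt{1\pm\theta^3}\big)^2}
\le\frac14\Big((1-\theta)^2+\frac{1-\theta}{1+\theta}\Big),
\end{gather*}
and
\begin{equation}\label{eq:bec}
1-e^{-B(\theta)}\le y^2\big[\kappa^2h_4+2\kappa(1-\kappa)h_3+(1-\kappa)^2h_2\big].
\end{equation}
The functions $h_4$, $h_3$ and the bound on $h_2$ decrease in $\theta$. Evaluating them at $1/\sqrt2$ gives $h_4<0.086$ and $h_2,h_3<0.068$.

If $\theta\ge3/4$, then $h_4<0.074$. If $\theta\le3/4$, then Lemma \ref{lem:y} gives $\kappa\le32/81$, so $\kappa^2<1/6$ and the bracket in \eqref{eq:bec} is below $0.071$. In both cases $1-e^{-B(\theta)}\le0.074\,y^2$. Hence $B(\theta)\le0.074\,y^2/0.926\le0.08\,y^2$.
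\end{proof}

\begin{Lemma}\label{lem:far}
Let $O_1,O_2$ be finite vectors of signs which are independent given a uniform spin $\sigma$, and such that $(\sigma,O_i)$ has the same law as $(-\sigma,-O_i)$. Let $P$ be their joint law and let $Y_i=\E[\sigma\mid O_i]$. If $Q$ is any law invariant under $(O_1,O_2)\mapsto(-O_1,O_2)$, then
\[
-\log A_{3/5}(P,Q)\ge0.114\;\E Y_1^2\;\E Y_2^2 .
\]
\end{Lemma}

\begin{proof}
Let $\E_0$ be expectation under the product of the marginals of $P$. With respect to this product, $P$ has density $1+F$, where $F=Y_1Y_2$. Let $G$ be the density of the absolutely continuous part of $Q$. Flipping $O_1$ preserves $G$ and changes the sign of $F$. The binomial series gives $\frac12[(1+F)^{3/5}+(1-F)^{3/5}]\le1-0.12F^2$. By H\"older's inequality,
\[
A_{3/5}(P,Q)\le\E_0\big[(1-0.12F^2)G^{2/5}\big]\le\big(\E_0(1-0.12F^2)^{5/3}\big)^{3/5}.
\]
Since $0.88^5<0.81^3$, convexity gives $(1-0.12t)^{5/3}\le1-0.19t$ for $t\in[0,1]$. So $A_{3/5}(P,Q)\le\exp(-0.114\,\E_0F^2)$.
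\end{proof}

\section{Skeletons and the four point condition}\label{sec:skeleton}

In this section $T,T'\in\Trees(\Theta,n)$ have different topologies, and primes refer to $T'$. We compare the two trees through the subtrees they share. Collapsing shared subtrees is the reduction of Allen and Steel \cite{AlS}, and tests based on reconstructed spins at their roots appear in \cite{RS}.

A branch is \emph{common} if it occurs in both trees as a rooted labeled tree, possibly with different weights. Every leaf is a common branch. The leaf sets of two branches of a tree are nested, or disjoint, or cover all the leaves. Two common branches cannot cover all the leaves, since then both sides of some edge would be common and the topologies would agree. So the maximal common branches partition the leaves.

\begin{Definition}
The roots of the maximal common branches are the \emph{terminals}. Deleting their proper descendants from $T$ and $T'$ leaves the \emph{skeletons} $S$ and $S'$, which are binary trees whose leaves are the terminals. A \emph{cherry} of a skeleton is a pair of terminals with a common neighbor. An internal vertex of a skeleton is \emph{special} if the number of terminals adjacent to it is not $1$. It is \emph{$N$-big} if each of the three branches around it contains at least $N$ special vertices.
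\end{Definition}

The skeletons differ, so there are at least four terminals. By maximality, no cherry belongs to both skeletons. Exchanging $T$ and $T'$ if necessary, we assume that $S$ has $b\ge2$ cherries and that $S'$ has at most $b$. Each skeleton then has at most $2b-2$ special vertices. If a skeleton has $j\ge1$ vertices that are $N$-big, then at least $j+2$ of the branches around them are pairwise disjoint. Hence $j\le2b/N$.

Choose one terminal in each cherry of $S$. Call a chosen terminal \emph{tame} if, for every $d\ge1$, neither skeleton has a $4^{d+3}$-big vertex within distance $d$ of it.

\begin{Lemma}\label{lem:tame}
At least $3b/4$ terminals are tame. Suppose that $o$ is tame, that $\{o,\bar o\}$ is its cherry, and that $d_{S'}(o,\bar o)\le d$. Then there are terminals $z,\bar z$ such that $S'$ induces the quartet $oz|\bar o\bar z$, and the $S'$-diameter of this quartet is bounded by a function of $d$ alone.
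\end{Lemma}

\begin{proof}
At most $3\cdot2^{d-1}$ terminals lie within distance $d$ of a vertex. So the number of chosen terminals that are not tame is at most
\[
2\sum_{d\ge1}\frac{2b}{4^{d+3}}\cdot3\cdot2^{d-1}<\frac b4 .
\]
The $S'$-path from $o$ to $\bar o$ has at least two internal vertices. Let $z$ and $\bar z$ be nearest terminals in the branches hanging from the first and from the last of them. Suppose that one of these branches has no terminal within distance $h\ge3$ of its root. Then a child of its root is $(2^{h-2}-1)$-big, and lies within distance $d+1$ of $o$. Thus $2^{h-2}-1<4^{d+4}$.
\end{proof}

Let $G$ be the graph obtained from $T$ and $T'$ by identifying their maximal common branches. Its degrees are at most $4$. A pair of terminals $\{u,v\}$ is a \emph{$c$-defect} if $|\rho_{uv}-\rho'_{uv}|\ge c$.

We use the four point condition in the following form, which is immediate from \eqref{eq:moment}. If a skeleton induces the quartet $12|34$, then
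\begin{equation}\label{eq:four}
\rho_{13}\rho_{24}=\rho_{14}\rho_{23}\le\tmax^2\,\rho_{12}\rho_{34}.
\end{equation}

\begin{Lemma}\label{lem:defect}
There are $c_0>0$ and $d_0$, depending only on $\Theta$, such that the $G$-ball of radius $d_0$ around any tame terminal contains a $c_0$-defect. Consequently $\Gamma>0$.
\end{Lemma}

\begin{proof}
We have $\rho_{o\bar o}\ge\beta^2\tmin^2$ and $\rho'_{o\bar o}\le\tmax^{d_{S'}(o,\bar o)}$. So either $\{o,\bar o\}$ is a $(\beta^2\tmin^2/2)$-defect, or $d_{S'}(o,\bar o)$ is bounded in terms of $\Theta$. In the second case take $z,\bar z$ from Lemma \ref{lem:tame}. The skeleton $S$ induces $o\bar o|z\bar z$. By \eqref{eq:four}, the expression $\rho_{oz}\rho_{\bar o\bar z}-\rho_{o\bar z}\rho_{\bar oz}$ vanishes for $T$, and is bounded below by a positive constant for $T'$. So one of these four pairs is a defect of constant size.

It follows that the total variation distance between $P_T$ and $P_{T'}$ is at least $c_0/2$. Hence $\Ch(P_T,P_{T'})\ge1-A_{1/2}(P_T,P_{T'})\ge c_0^2/8$.
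\end{proof}

\begin{Lemma}\label{lem:few}
For every $c>0$ there is $N=N(c,\Theta)$ such that, if a set $W$ of terminals contains $N$ disjoint $c$-defects, then $A_{1/2}(P_W,P'_W)<1/e$.
\end{Lemma}

\begin{proof}
Add the products $\hs_u\hs_v$ over the $N$ defects, with signs chosen so that the two means differ by at least $cN$. In either tree, two of these products are independent if their paths share no edge. Otherwise, by \eqref{eq:moment}, their covariance lies between $0$ and $\tmax^r$, where $r$ is the least distance from a terminal of one pair to a terminal of the other. So for every $r$ both variances are at most $6\cdot2^rN+\tmax^rN^2$. Choose $r$ large, then $N$ large, and apply \eqref{eq:cheb}.
\end{proof}

This proof uses only \eqref{eq:moment} and the bound on the degrees, so it applies to infinite trees too.

\begin{Lemma}\label{lem:choice}
For every $N\ge1$ there is a tame terminal $o$ with the following property, in each of the two skeletons and for every $d$. If the ball of radius $2d$ around $o$ contains at most $N$ tame terminals, then the ball of radius $d$ contains at most $8N$ special vertices.
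\end{Lemma}

\begin{proof}
Fix a skeleton. To each tame terminal $o$ that fails in it, assign a radius $d(o)$ at which it fails. Select a failing $o$ with the largest radius, discard the at most $N$ tame terminals within distance $2d(o)$ of it, and repeat. The balls of radius $d(o)$ around the selected terminals are disjoint, and each contains more than $8N$ special vertices. So fewer than $N\cdot2b/(8N)=b/4$ tame terminals fail in each skeleton. There are at least $3b/4$ tame terminals.
\end{proof}

\section{Reconstruction at the threshold}\label{sec:upper}

The estimator asks of a candidate phylogeny that its reconstructed ancestral spins have roughly the joint laws it predicts. It allows a deviation of $\gamma$, in relative entropy, for each separate region of the tree involved.

\begin{Definition}
Fix $k$ samples with their coins. Let $W$ be a set of disjoint branches of a phylogeny $T$. Let $R_W$ be the empirical law of $(\hs_w)_{w\in W}$ over the samples. Let $r_L(W)$ be the number of components of the graph on $W$ that joins two branches when their roots are within distance $L$ in $T$. We call $T$ \emph{$(\gamma,L)$-plausible} if
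\[
D(R_W\|P_W)\le\gamma\,r_L(W)\qquad\text{for all such $W$ with }1\le|W|\le L .
\]
\end{Definition}

The upper bound rests on the following deterministic statement.

\begin{Theorem}\label{thm:unique}
For every $0<\gamma<\Gamma$ there is $L=L(\gamma,\Theta)$ such that, for all $n$, all $k$ and all data, any two $(\gamma,L)$-plausible members of $\Trees(\Theta,n)$ have the same topology.
\end{Theorem}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Fix $0<\gamma_0<\gamma<\Gamma$ and take $L$ from Theorem \ref{thm:unique}. The estimator returns the topology of a plausible member of $\Trees(\Theta,n)$, if there is one. It is correct whenever the true phylogeny is plausible.

The true tree has at most $C_Ln^r$ sets $W$ with $|W|\le L$ and $r_L(W)=r$, where $C_L$ depends only on $L$. By the method of types \cite[Chapter 11]{CT}, each of them violates its constraint with probability at most $(k+1)^{2^L}e^{-k\gamma r}$. Let $k=\lceil\log(n/\delta)/\gamma_0\rceil$. The error probability is then at most
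\[
C_L(k+1)^{2^L}\sum_{r\ge1}\big(\delta e^{-k(\gamma-\gamma_0)}\big)^r .
\]
This is less than $\delta$ once $n$ is large, uniformly in $\delta$.
\end{proof}

The rest of the section proves Theorem \ref{thm:unique}. Suppose that it fails for some $\gamma<\Gamma$. By Lemma \ref{lem:local},
\begin{equation}\label{eq:gamma}
\gamma<0.08\,y^2\le0.08 .
\end{equation}
We will construct two finite phylogenies with different topologies whose Chernoff information is less than $\Gamma$.

\subsection{Passing to a limit}
Lemmas \ref{lem:defect} and \ref{lem:few}, and the bound on the degrees of $G$, give $N_0=N_0(\Theta)$ with the following property. Among the defects that Lemma \ref{lem:defect} assigns to any $N_0$ tame terminals, there are $N(c_0,\Theta)$ disjoint ones.

For each $L$ take data and two $(\gamma,L)$-plausible phylogenies $T,T'$ with different topologies. Form the graph $G$, and root it at a terminal $o$ given by Lemma \ref{lem:choice} with $N=N_0$. Call the vertices of the common branches \emph{observable}. Call a finite set of observable vertices \emph{admissible} if none of them is a descendant of another. For admissible $W$, the empirical law $R_W$ is the same for $T$ and $T'$.

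We take a local limit in the sense of \cite{BS}. The degrees are bounded, so along a subsequence of $L\to\infty$ the ball of each radius around $o$ stabilizes. We may assume that the stabilization respects which edges belong to which tree, and which vertices are observable, terminal or tame. By compactness we may also assume that all the numbers $\theta(e),\theta'(e),\eta_v,\eta'_v$ and all the laws $R_W$ converge. From now on these symbols denote the limits.

In the limit graph the edges of $T$ form a forest, and so do the edges of $T'$. Vertices in different components of a forest come from vertices whose distance in that tree tends to infinity. By \eqref{eq:moment} and $\tmax<1$, the law $P_W$ converges to the law of $(\sigma_w\tau_w)_{w\in W}$ for independent CFN models on the components. The same holds for $P'_W$. So for every admissible $W$,
\begin{equation}\label{eq:budget}
D(R_W\|P_W)\le\gamma\,r(W),\qquad D(R_W\|P'_W)\le\gamma\,r'(W),
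\end{equation}
where $r(W)$ and $r'(W)$ count the components of the two forests that meet $W$.

Let $T_\infty,T'_\infty$ be the components that contain $o$, and let $S_\infty,S'_\infty$ be their skeleton parts. Call a branch of $S_\infty$ \emph{thick} if it contains infinitely many special vertices. Since $o$ is tame, no vertex has three thick branches around it. So at most two rays from a given vertex stay in thick branches forever. A branch that is not thick contains only finitely many rays from its root. Hence $S_\infty$ has only countably many rays from any vertex, and Lemma \ref{lem:recover} applies to every branch of $S_\infty$, with its common branches attached. The same is true of $S'_\infty$.

\subsection{Excluding long-range errors}

\begin{Claim}\label{cl:same}
$S_\infty$ and $S'_\infty$ have the same terminals.
\end{Claim}

\begin{proof}
Color each terminal of $S_\infty$ by the component of the $T'$-forest that contains it. Call a branch of $S_\infty$ \emph{pure} if all its terminals have one color. Under $P'$, observations of different colors are independent, and each color can be flipped separately without changing the law. We show that every branch is pure.

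\emph{Step 1. If both child branches of a branch are pure, then so is the branch.} Otherwise the two children have different colors. Let $v$ be their parent and let $\eps>0$. Lemma \ref{lem:recover} gives admissible sets in the two child branches, with observations $O_1,O_2$, such that $Y_i=\E[\sigma_v\mid O_i]$ satisfies $\E Y_i^2\ge(1-\eps)y$ under $P$. Their union $W$ has $r(W)=1$ and $r'(W)=2$. By Lemma \ref{lem:far}, \eqref{eq:var}, \eqref{eq:budget} and \eqref{eq:gamma},
\[
0.114\,(1-\eps)^2y^2\le\tfrac35\gamma+\tfrac25\cdot2\gamma<0.112\,y^2 .
\]
This is false for small $\eps$.

\emph{Step 2. Reduction to a ray.} Suppose that some branch is not pure. By Step 1, its sub-branches that are not pure form a rooted tree without leaves. This tree has countably many rays, so below some vertex it is a single ray $v_0,v_1,\dots$. The side branch hanging from each $v_i$ is then pure, with some color $a_i$, and the sequence $(a_i)$ is not eventually constant.

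By Lemma \ref{lem:recover}, choose observations $O_i$ in the $i$th side branch such that $Y_i=\E[\sigma_{v_i}\mid O_i]$ satisfies $\E Y_i^2\ge0.95\,y$. Put $F_i=\theta(v_{i-1}v_i)Y_{i-1}Y_i$. Under $P$, the pair $(O_{i-1},O_i)$ has density $1+F_i$ with respect to the product of its marginals. Therefore
\begin{equation}\label{eq:F}
\E\big[F_i-\tfrac12F_i^2\big]=\tfrac12\,\theta(v_{i-1}v_i)^2\,\E Y_{i-1}^2\,\E Y_i^2\ge0.22\,y^2 .
\end{equation}
Let $I$ be a set of $M$ indices, no two of them consecutive, and let $W$ carry the observations $O_{i-1},O_i$ for $i\in I$. Each $F_i$ is an even function of its observations, so under $P$ the $F_i$, $i\in I$, are independent. By \eqref{eq:F} the event
\[
E=\Big\{\sum_{i\in I}\big(F_i-\tfrac12F_i^2\big)\ge0.2\,y^2M\Big\}
\]
has $P_W(E)\to1$ as $M\to\infty$. Since $D(R_W\|P_W)\le\gamma$, inequality \eqref{eq:event} for $E^c$ shows that $R_W(E)\to1$.

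\emph{Step 3. Finitely many colors on the ray.} In this case some pair $a\ne a'$ occurs infinitely often as $(a_{i-1},a_i)$. Take $I$ among these indices, so that $r'(W)=2$. Flipping the color $a$ changes the sign of every $F_i$, so $P'_W(E)\le1/2$. By \eqref{eq:event},
\[
D(R_W\|P'_W)\ge\log2-o(1)>2\gamma,
\]
contrary to \eqref{eq:budget}.

\emph{Step 4. Infinitely many colors on the ray.} Take $I$ among the indices at which a color appears for the first time. For $i\in I$, under $P'$ the observation $O_i$ is symmetric and independent of all the earlier ones. Since $e^{-t^2/2}\cosh t\le1$, integrating out the observations from last to first shows that $\exp\sum_{i\in I}(F_i-\frac12F_i^2)$ has $P'$-mean at most $1$. Hence $P'_W(E)\le e^{-0.2y^2M}$, and \eqref{eq:event} gives
\[
D(R_W\|P'_W)\ge(0.2-o(1))\,y^2M .
\]
But $r'(W)\le2M$, so by \eqref{eq:budget} the left side is at most $0.16\,y^2M$. This is a contradiction.

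So every branch is pure. Any two terminals of $S_\infty$ lie in one of its branches, so they all have the color of $o$, that is, they belong to $S'_\infty$. The same argument applies with the two trees exchanged.
\end{proof}

Since the limit graph is connected, it is the union of $T_\infty$ and $T'_\infty$. Thus $r(W)=r'(W)=1$ for every admissible $W$, and \eqref{eq:var} gives
\begin{equation}\label{eq:close}
A_s(P_W,P'_W)\ge e^{-\gamma}>1/e\qquad\text{for all admissible $W$ and all }s\in[0,1].
\end{equation}

\subsection{The topologies differ in a finite region}

\begin{Claim}\label{cl:core}
There are finite binary trees $K,K'$ with the same leaves and different topologies, and rooted trees $U_z$ indexed by these leaves, such that as unweighted trees $T_\infty$ and $T'_\infty$ are obtained from $K$ and $K'$ by attaching $U_z$ at each leaf $z$. The unobservable vertices of $U_z$, if there are any, form one ray from its root.
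\end{Claim}

\begin{proof}
By \eqref{eq:close}, Lemma \ref{lem:few} and the choice of $N_0$, the limit graph has at most $N_0$ tame terminals. By the choice of $o$, each of $S_\infty,S'_\infty$ has at most $8N_0$ special vertices. So each consists of a finite tree and finitely many \emph{combs}. A comb is a ray with one terminal, its tooth, adjacent to each vertex.

Lemma \ref{lem:few} also shows that for each $c>0$ a maximal family of disjoint $c$-defects is finite. Hence $|\rho_{uv}-\rho'_{uv}|\to0$ as both $u$ and $v$ tend to infinity.

Let $u_1,u_2,\dots$ be the teeth of a comb of $S_\infty$, in order. For large $i$ we have $\rho'_{u_iu_{i+1}}\ge\beta^2\tmin^3/2$. So $u_i$ and $u_{i+1}$ are at bounded distance in $S'_\infty$, and eventually all the $u_i$ lie on one comb of $S'_\infty$. By symmetry, the combs of the two skeletons are matched in pairs that have the same teeth, with finitely many exceptions.

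Let $p_i$ be the position of $u_i$ on the matching comb. By \eqref{eq:four}, the difference
\[
\rho_{u_iu_{i+1}}\rho_{u_{i+2}u_{i+3}}-\rho_{u_iu_{i+2}}\rho_{u_{i+1}u_{i+3}}
\]
is bounded below by a positive constant. For large $i$ it is therefore positive for $\rho'$ too, which forces $S'_\infty$ to induce the quartet $u_iu_{i+1}|u_{i+2}u_{i+3}$. So $\{p_i,p_{i+1}\}$ lies entirely on one side of $\{p_{i+2},p_{i+3}\}$. Applying this for $i$ and $i+1$, we see that
\[
p_{i+2}-p_{i+1},\qquad p_{i+3}-p_{i+1},\qquad p_{i+3}-p_{i+2}
\]
have the same sign. Thus $(p_i)$ is eventually increasing, and the two combs have identical tails.

Identify these tails, choosing them so that they avoid the cherry $\{o,\bar o\}$. Let the $U_z$ be the tails with their common branches attached, together with the common branches of the finitely many remaining terminals. Then $\{o,\bar o\}$ is a cherry of $K$ but not of $K'$.
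\end{proof}

\subsection{The weights are close}
From now on depth is measured inside the trees $U_z$. Call a vertex \emph{marked} if its depth is a multiple of $\ell$. Let $W_h$ consist of the observable vertices at depth $h$ and the leaves at smaller depth, in all the $U_z$. In this subsection $C$ denotes constants that depend only on $\Theta$.

\begin{Claim}\label{cl:l2}
We have
\[
\sum_e(\theta(e)-\theta'(e))^2+\sum_w(\eta_w-\eta'_w)^2<\infty,
\]
where $e$ runs over the edges, and $w$ over the marked observable vertices, of the $U_z$.
\end{Claim}

\begin{proof}
Let $v$ be marked and not a leaf. Let $W(v)$ consist of its observable descendants at distance $3\ell$ and the leaves below it at smaller distance. Choose $a,b\in W(v)$ to maximize $|\rho_{ab}-\rho'_{ab}|$, and put
\[
\Delta_v=\rho_{ab}-\rho'_{ab},\qquad F_v=\hs_a\hs_b .
\]
We first show that $\sum_v\Delta_v^2<\infty$.

Let $J$ be a finite set of such vertices, and let $h$ be a large multiple of $\ell$. Starting from the observations at $W_h$, use \eqref{eq:maj} to compute $\hs$ at all marked observable vertices of smaller depth. This is the same randomized map under $P$ and $P'$. It reproduces the numbers $\eta_w$ and $\eta'_w$, since the polynomial recursion they satisfy passes to the limit. So $F=\sum_{v\in J}\Delta_vF_v$ is a statistic of the observations at $W_h$, and its two means differ by $\sum_J\Delta_v^2$. We claim that under either law
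\begin{equation}\label{eq:varF}
\Var F\le C\sum_{v\in J}\Delta_v^2 .
\end{equation}

Let $\mathcal F_u$ be generated by the variables $\xi_e$ and $\tau_w$ of the subtree rooted at $u$. Then $F_u$ is $\mathcal F_u$-measurable, and disjoint subtrees give independent $\sigma$-fields.

Let $a$ be a marked observable vertex of depth less than $h$ that is not a leaf, and let $w$ run over the vertices in its vote \eqref{eq:maj}. The sign $\tau_a$ depends on $\mathcal F_w$ only through $\tau_w$. So $\E[\tau_a\mid\mathcal F_w]=\alpha_w\tau_w+\text{const}$ for some number $\alpha_w$. By independence and \eqref{eq:either},
\[
\sum_w\alpha_w^2\Var\tau_w\le\Var\E[\tau_a\mid(\tau_w)_w]\le\Var\tau_a-c_1\le(1-c_1)\Var\tau_a .
\]
If $u$ lies below $w$, then $\E[\tau_a\mid\mathcal F_u]=\alpha_w\E[\tau_w\mid\mathcal F_u]+\text{const}$. Write $\Lambda_j(a)$ for the set of descendants of $a$ at distance $j\ell$ that have depth at most $h$. Induction on $j$ gives
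\[
\sum_{u\in\Lambda_j(a)}\Var\E[\tau_a\mid\mathcal F_u]\le(1-c_1)^j\Var\tau_a .
\]
Now $F_v$ is the product of $\tau_a$, $\tau_b$ and the $\xi_e$ on the path from $a$ to $b$, and these factors are independent. Therefore
\[
\sum_{u\in\Lambda_j(v)}\Var\E[F_v\mid\mathcal F_u]\le C(1-c_1)^j .
\]
For $j\ge3$ this follows from the previous display, and for $j<3$ the sum is at most $\Var F_v\le1$. Also $\Cov(F_v,F_u)^2\le\Var\E[F_v\mid\mathcal F_u]$, and the covariance vanishes unless one of $u,v$ is below the other. Two applications of Cauchy--Schwarz give
\[
\Var F\le C\sum_{j\ge0}(1-c_1)^{j/2}\sum_{v\in J}|\Delta_v|\Big(\sum_{u\in J\cap\Lambda_j(v)}\Delta_u^2\Big)^{1/2}\le C\sum_{v\in J}\Delta_v^2 .
\]
This proves \eqref{eq:varF}. By \eqref{eq:cheb} and \eqref{eq:close}, the sum $\sum_J\Delta_v^2$ is bounded independently of $J$.

It remains to recover the parameters from the correlations. Let $u$ be an internal vertex below $v$, at a distance between $\ell$ and $2\ell$. Each of the three directions from $u$ contains an element of $W(v)$, because the unobservable vertices form at most one ray. If $a,b,c\in W(v)$ lie in different directions, then
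\[
\E[\hs_a\sigma_u]=\sqrt{\rho_{ab}\rho_{ac}/\rho_{bc}} .
\]
All correlations within $W(v)$ are at least $\beta^2\tmin^{6\ell}$. So the values of $\E[\hs_a\sigma_u]$ under $P$ and $P'$ differ by at most $C|\Delta_v|$.

Let $e=uu'$, where $u'$ is a child of $u$ and $\ell\le d(v,u)<2\ell$. For $a\in W(v)$ in the subtree of $u'$ we have $\theta(e)=\E[\hs_a\sigma_u]/\E[\hs_a\sigma_{u'}]$, and the denominator is $1$ if $u'$ is a leaf. Hence $|\theta(e)-\theta'(e)|\le C|\Delta_v|$. All but finitely many edges arise in this way, and each $v$ serves boundedly many. So the first sum in the claim converges.

Finally, let $a$ be marked and observable, of depth at least $3\ell$. Let $u$ and $v$ be its ancestors at distances $\ell$ and $3\ell$. Then $\eta_a$ is $\E[\hs_a\sigma_u]$ divided by the $\ell$ weights between $u$ and $a$. So the second sum converges too.
\end{proof}

\subsection{Back to finite trees}

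\begin{proof}[Proof of Theorem \ref{thm:unique}]
Choose $q>1$ so large that
\[
\gamma':=\frac{\gamma+(\log2)/q}{1-1/q}<\Gamma .
\]
Let $j<h$ be multiples of $\ell$, and write $P=P_{W_h}$ and $P'=P'_{W_h}$. Define $P''$ in the same way as $P'$, but with $\theta'$ and $\eta'$ replaced by $\theta$ and $\eta$ everywhere below depth $j$.

The laws $P'$ and $P''$ are images, under the same map, of two product measures on the signs $\xi_e$ and $\tau_w$. Wherever the means of these signs differ, they are bounded away from $\pm1$, by $\tmax<1$ and \eqref{eq:either}. For two such laws $\pi',\pi''$ on $\{\pm1\}$ whose means differ by $t$, we have $\sum\pi'^q\pi''^{1-q}\le1+C_qt^2$. By Claim \ref{cl:l2} and Jensen's inequality, we can therefore fix $j$ such that
\[
\sum P'^qP''^{1-q}\le2\qquad\text{for all }h>j .
\]
For $t\in[0,1]$ put $\alpha=1-t/q$ and $t'=(t-t/q)/\alpha$. Then
\[
P^{1-t}P'^t=\big(P^{1-t'}P''^{t'}\big)^\alpha\big(P'^qP''^{1-q}\big)^{1-\alpha}.
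\]
By \eqref{eq:close} and H\"older's inequality, $e^{-\gamma}\le2^{1/q}A_{1-t'}(P,P'')^\alpha$. As $t$ runs over $[0,1]$, so does $t'$. Hence $\Ch(P,P'')\le\gamma'$.

Let $T_j,T'_j$ be the finite phylogenies obtained from $T_\infty,T'_\infty$ by cutting all the $U_z$ at depth $j$. They have the same leaves and their weights lie in $\Theta$. By Claim \ref{cl:core} their topologies differ. The laws $P$ and $P''$ arise by observing the leaves of $T_j$ and $T'_j$ through channels that are the same for the two trees. Given $m$, Lemma \ref{lem:recover} shows that for large $h$ each of these channels dominates $\nu=\Phi^m(\BSC(\beta'))$. Therefore $\Ch(P^\nu_{T_j},P^\nu_{T'_j})\le\gamma'$.

Let $m\to\infty$. Theorem \ref{thm:YP} and Lemma \ref{lem:channel}(a) give
\[
\Ch\big(P^{\mu_*}_{T_j},P^{\mu_*}_{T'_j}\big)\le\gamma'<\Gamma ,
\]
which contradicts Lemma \ref{lem:channel}(b).
\end{proof}

Together with Section \ref{sec:lower} and Lemma \ref{lem:defect}, this completes the proof of Theorem \ref{thm:main}.

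\section{The constant for fixed $\theta$}\label{sec:fixed}

In this section $\Theta=\{\theta\}$. Let $T,T'$ have different topologies and skeletons $S,S'$. The channel of a common branch is now the same in both trees, and it dominates $\Phi^h(\BSC(1))$ for large $h$. By Lemma \ref{lem:channel},
\begin{equation}\label{eq:reduce}
\Ch(P_T,P_{T'})\ge-\log A_{1/2}\big(P_S^{\mu_*},P_{S'}^{\mu_*}\big)\ge-\log A_{1/2}(Q_W,Q'_W).
\end{equation}
Here $W$ is any set of terminals, and $Q_W,Q'_W$ are the laws of their spins after multiplication by independent signs of mean $\sqrt\kappa$. If there are four terminals, the middle term of \eqref{eq:reduce} equals $B(\theta)$. The next two lemmas deal with larger skeletons.

\begin{Lemma}\label{lem:critical}
As $\theta\downarrow1/\sqrt2$ we have $B(\theta)\sim\frac12(1-\theta)^2(2\theta^2-1)^2$. For $\theta$ close enough to $1/\sqrt2$, every pair with at least five terminals satisfies $\Ch(P_T,P_{T'})>B(\theta)$.
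\end{Lemma}

\begin{proof}
Assume $\theta\le3/4$. By Lemma \ref{lem:y}, $\kappa\to0$. The average over the sign of $(u\pm v)^4/(1\pm uv)^3$ is smooth on $[-3/4,3/4]^2$, is even in each variable, and equals $u^4+v^4$ on the axes. So it is $u^4+v^4+O(u^2v^2)$. The fixed point equation gives
\[
\int X^4d\mu_*=2\theta^4\int X^4d\mu_*+O(\kappa^2),
\]
and hence $\int X^4d\mu_*=O(\kappa^2)$. Expanding \eqref{eq:second}, we get $\kappa=2y-2y^2+O(y^3)$. Since $y=\theta^2\kappa$, it follows that $y\sim2\theta^2-1$.

Next,
\[
L_{12|34}-L_{13|24}=(\theta^2-\theta^3)(X_1-X_4)(X_2-X_3).
\]
Both densities are bounded below and equal $1+O(\sum_iX_i^2)$. Put $a=(\theta^2-\theta^3)^2$. From $1-A_{1/2}=\frac12\int(L-L')^2/(\sqrt L+\sqrt{L'})^2$ we obtain
\[
B(\theta)=\frac{\kappa^2}8\cdot4a+O(\kappa^3),
\]
which proves the first assertion. For $|W|\le10$, the same formula and \eqref{eq:moment} give, uniformly in the trees,
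\begin{equation}\label{eq:quad}
-\log A_{1/2}(Q_W,Q'_W)=\frac{\kappa^2}8\sum_{\{u,v\}\subset W}\big(\theta^{d_S(u,v)}-\theta^{d_{S'}(u,v)}\big)^2+O(\kappa^3).
\end{equation}
It suffices to find $W$ for which this sum exceeds $4a$ by an absolute constant.

Each cherry of either skeleton contributes at least $a$. There are at least four cherries in total, and if there are five we are done. Otherwise both skeletons are caterpillars with at least five leaves. Let $\{u,v\}$ be a cherry of $S$, and let $w$ be a terminal at $S$-distance $4$ from both $u$ and $v$. The three $S'$-distances among $u,v,w$ have an even sum. So either $d_{S'}(u,v)\ge4$, or one of $d_{S'}(u,w)$, $d_{S'}(v,w)$ differs from $4$. Let $W$ consist of $w$ and the four cherries. Then either some cherry contributes at least $(\theta^2-\theta^4)^2$, or a fifth pair contributes at least $(\theta^4-\theta^5)^2$.
\end{proof}

\begin{Lemma}\label{lem:rare}
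Let $p=(1-\theta)/2$. As $p\to0$ we have $B(\theta)\sim p$. For $p$ small enough, every pair with at least five terminals satisfies $\Ch(P_T,P_{T'})>1.4\,p$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:y}, $\kappa=1-O(p)$. Suppose that $W$ has bounded diameter in both skeletons. Consider a split of $W$ into two parts, each of size at least $2$. Under $Q_W$, the signs split $W$ in this way with probability $\lambda p+O(p^2)$, where $\lambda$ is the number of edges of $S$ that induce the split. Therefore
\begin{equation}\label{eq:splits}
-\log A_{1/2}(Q_W,Q'_W)\ge\big(\tfrac12N_W-o(1)\big)p,
\end{equation}
where $N_W$ counts the edges, of either skeleton, that induce a split of $W$ not induced by the other skeleton. For a quartet on which the skeletons disagree, $N_W\ge2$. So $B(\theta)\ge(1-o(1))p$ by \eqref{eq:reduce}. Revealing all four leaves in the proof of Lemma \ref{lem:local} gives $1-e^{-B(\theta)}\le\theta^4h_4\le p$. This proves the first assertion.

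Suppose that the second assertion fails along a sequence $p\to0$. We pass to subsequences freely. The signs at two terminals at distance $d$ differ with probability $(1-\kappa\theta^d)/2$. This is $O(p)$ if $d$ is bounded, and its ratio to $p$ tends to infinity if $d\to\infty$. By \eqref{eq:reduce}, two terminals at bounded distance in one skeleton must then be at bounded distance in the other.

By Lemma \ref{lem:tame} there are at least two tame terminals. The same lemma extends their cherries to quartets $W_1,W_2$ on which the skeletons disagree. Each quartet has bounded diameter in $S'$, and hence in $S$. Put $W=W_1\cup W_2$.

If the distance between $W_1$ and $W_2$ tends to infinity, they span disjoint subtrees in both skeletons. Their sign patterns, each taken up to a global flip, are then independent under both laws. Their contributions to $-\log A_{1/2}$ add, and give at least $(2-o(1))p$.

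Otherwise $W$ has bounded diameter. If $|W|\ge5$, the two cherries are distinct splits of $W$ that are induced by $S$ and not by $S'$. Both skeletons induce the same number of splits of $W$, so $N_W\ge4$. If $|W|=4$, then $W$ is the union of the two cherries. As there is a fifth terminal, the path joining the two cherries in $S$ has at least two edges, so $N_W\ge3$.

In all cases $\Ch(P_T,P_{T'})\ge(1.5-o(1))p$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Lemma \ref{lem:local} gives $\Gamma\le B(\theta)$ for all $\theta$. Near the two ends of the interval, \eqref{eq:reduce} and Lemmas \ref{lem:critical} and \ref{lem:rare} give $\Ch(P_T,P_{T'})\ge B(\theta)$ for every pair with different topologies. So $\Gamma=B(\theta)$ there. The asymptotics follow from the same lemmas, since $2/(1-1/\sqrt2)^2=12+8\sqrt2$.
\end{proof}

\end{document}
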